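\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Brown measures by interpolation]{The Brown measures of the free multiplicative Brownian motions, by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_{s,\tau}$ be the free multiplicative Brownian motion with variance $s$ and complex covariance parameter $\tau$, and let $u$ be a freely independent unitary. Hall and Ho computed the Brown measure of $ub_{s,\tau}$ and showed that varying $\tau$ pushes this measure forward under explicit maps. We give a short proof of both results, for every $u$ and for the whole range of parameters.

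We interpolate between $b_{s,\tau}$ and a free unitary Brownian motion, using a regularization for which the log potential solves a Burgers equation. The regularization is then removed by compactness and one Lipschitz estimate. No previously computed Brown measure is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multiplicative Brownian motions and their Brown measures}

A Brownian motion in $GL(N;\mathbb{C})$ can be pictured as a product of many independent matrices, each close to the identity. Biane introduced free versions of these processes, first the free unitary Brownian motion $u_s$ \cite{BianeFields} and then the free multiplicative Brownian motion $b_s$ \cite{BianeJFA}. Both belong to a family $b_{s,\tau}$, where $s>0$ and $|\tau-s|\leq s$, as the cases $\tau=0$ and $\tau=s$.

Let $u$ be a unitary element freely independent of $b_{s,\tau}$, and let $\mu_{s,\tau}$ be the Brown measure of $ub_{s,\tau}$. Driver, Hall, and Kemp \cite{DHK} found this measure for $\tau=s$ and $u=1$, by means of a PDE for the regularized log potential. Ho and Zhong \cite{HZ} treated $\tau=s$ with arbitrary $u$, and Hall and Ho \cite{HH} settled the general case. Brailovskaya, Cook, Kemp, and Parraud \cite{BCKP} have since proved that $\mu_{s,\tau}$ is the limiting eigenvalue distribution of the corresponding matrix model.

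For the additive counterpart of the problem, Zhong \cite{Zhong2} has given an approach based on subordination. In the multiplicative case, the argument of \cite{HH} is, to our knowledge, the only one available for general $\tau$. The purpose of this paper is to give a simpler one.

\subsection{Formula for the Brown measure}

Suppose $\tau=\tau_1+i\tau_2$ is nonzero. Each $\lambda\neq0$ can be written as $e^{v\tau}e^{i\delta}$ with $v$ and $\delta$ real, where
\begin{equation}
\delta=\arg\lambda-\frac{\tau_2}{\tau_1}\log|\lambda|. \label{delta}
\end{equation}
The level curves of $\delta$ are exponential spirals. We write $d^2\lambda$ for Lebesgue measure in the plane.

\begin{theorem}[Hall--Ho]\label{intro1.thm}
The measure $\mu_{s,\tau}$ gives full mass to an open set $\Sigma_{s,\tau}$, on which
\begin{equation}
d\mu_{s,\tau}(\lambda)=\frac{1}{2\pi\tau_1}\frac{1}{|\lambda|^2}\frac{d\phi^{s,\tau}(\delta)}{d\delta}\,d^2\lambda \label{main}
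\end{equation}
for an explicit increasing function $\phi^{s,\tau}$. In particular, the density with respect to $\log|\lambda|$ and $\arg\lambda$ is constant in the $\tau$-direction.
\end{theorem}

\subsection{Relating different values of $\tau$}

Our argument also yields the second main result of \cite{HH}.

\begin{theorem}[Hall--Ho]\label{intro2.thm}
The measure $\mu_{s,\tau}$ is the push-forward of $\mu_{s,s}$ under an invertible map $\Phi_{s,\tau}$ that takes radial segments to spiral segments. The limit of this map as $\tau\to0$ pushes $\mu_{s,s}$ forward to the law of $uu_s$.
\end{theorem}

Precise statements are given in Section \ref{results.sec}.

\subsection{The method of proof}

The proof in \cite{HH} first establishes a factorization theorem for $b_{s,\tau}$, from which a PDE in $\tau$ is derived. The regularized log potential $S(\lambda,\varepsilon)$ is then extended past $\varepsilon=0$ by the inverse function theorem. This is done once outside the domain and again, after a blow-up of the initial data, inside it. Finally, a transport equation connects the density to the case $\tau=s$, and results of \cite{HZ} for that case exclude mass on the boundary. We replace these steps by three observations.

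First, we consider the product $u\,b(r)V(1-r)$, in which $b$ runs forward to $b_{s,\tau}$ while a unitary Brownian motion $V$ runs backward. The two It\^o differentials occur at the same place in the product, so the terms that are hard to compute cancel. This gives the PDE directly, with $\tau$ fixed throughout.

Second, we regularize by $\varepsilon|\lambda|$ instead of $\varepsilon$. In logarithmic coordinates, the PDE is then a Burgers equation in which $\varepsilon$ is only a parameter. Following its characteristics \emph{backward} gives an exact equation for the gradient of the potential at every point. We can pass to the limit in this equation without knowing any regularity at $\varepsilon=0$.

Third, we lift the law of $u$ to a periodic measure on the line. A single Lipschitz estimate then gives both the geometry of the domains and the uniqueness of the solution of the limiting equation. The case $|\tau-s|=s$ needs no separate treatment.

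Several ingredients come from earlier work. The PDE method is due to \cite{DHK}. Our equation is a form of the one in \cite[Theorem 4.2]{HH}, and the cancellation that occurs when $s$ is held fixed was observed in \cite[Appendix A]{HH}. The interpolation is an instance of the Lindeberg replacement idea. The function $h$ in Section \ref{domains.sec}, and the accompanying estimate for the Cauchy transform outside the domain, go back to Biane \cite{BianeConv}; a version on the circle is used in \cite[Section 3.4]{HH}. For the passage between the circle and the line, compare \cite{AA}. Our map $\Lambda_\tau$ is a periodic version of the additive maps of Ho \cite{Ho} and Zhong \cite{Zhong2}, and \cite{Zhong2} also takes limits of identities that hold for positive $\varepsilon$. Excluding boundary mass by computing the total mass is an idea of \cite{HZ}.

The only results from free probability and operator algebras that we assume are the basic facts about free stochastic calculus and the Brown measure stated in Sections \ref{BM.sec} and \ref{ito.sec}.

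\subsection{Table of notation}

\[
\begin{array}{cl}
\mu_0,\ \mu_s & \text{laws of }u\text{ and }uu_s\\
\nu & \text{periodic lift of }\mu_0\text{ to the real line}\\
G,\ G_s & \text{cotangent transforms of }\mu_0\text{ and }\mu_s\\
\Omega,\ h & \text{the domain }\Sigma_s\text{ in logarithmic coordinates, and its height}\\
K & \text{continuation of }G\text{ into }\Omega\text{, defined in (\ref{Kdef})}\\
\Lambda_\tau & \text{the map }\omega\mapsto\omega+(s-\tau)K(\omega)\\
U,\ p & \text{the potential in (\ref{Udef}) and its }z\text{-derivative}
\end{array}
\]

\section{Set-up and statement of results}\label{results.sec}

\subsection{The free Brownian motions}\label{BM.sec}

We work in a von Neumann algebra $\mathcal{A}$ with a faithful normal tracial state $\tr$. Given $s>0$ and $|\tau-s|\leq s$, take freely independent semicircular Brownian motions $X^1$ and $X^2$ and put
\[
w(r)=e^{i\alpha}(c_1X^1_r+ic_2X^2_r),
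\]
where the real constants satisfy $c_1^2+c_2^2=s$ and $e^{2i\alpha}(c_1^2-c_2^2)=s-\tau$. Let $b$ be the norm-continuous solution of
\begin{equation}
db(r)=b(r)\Big(i\,dw(r)-\frac{s-\tau}{2}\,dr\Big),\qquad b(0)=1, \label{bSDE}
\end{equation}
and set $b_{s,\tau}=b(1)$. For $\tau=0$, the solution is unitary and is the free unitary Brownian motion $u_{sr}$ \cite{BianeFields}. Let $u$ be a unitary freely independent of $w$. We write $\mu_0$ for the law of $u$ and $\mu_t$ for the law of $uu_t$.

Define
\[
S(\lambda,\varepsilon)=\tr\log\big((ub_{s,\tau}-\lambda)^*(ub_{s,\tau}-\lambda)+\varepsilon^2\big).
\]
As $\varepsilon$ decreases to zero, $S$ decreases to a subharmonic, and hence locally integrable, function $S_0$. The Brown measure is the distribution $\mu_{s,\tau}=\frac{1}{4\pi}\Delta S_0$, and it is a probability measure. See \cite{Brown} or \cite[Chapter 11]{MS}. It depends only on the $*$-distribution of $ub_{s,\tau}$, so we are free to enlarge $\mathcal{A}$.

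\subsection{Main results}

From now on $\tau\neq0$, unless we say otherwise. The conditions on $\tau$ then amount to
\begin{equation}
0<|\tau|^2\leq2s\tau_1. \label{tauIneq}
\end{equation}
Wherever the integral converges absolutely, let
\[
J(\lambda)=\int_{S^1}\frac{\xi+\lambda}{\xi-\lambda}\,d\mu_0(\xi),\qquad f_\beta(\lambda)=\lambda e^{\beta J(\lambda)/2}\quad(\beta\in\mathbb{C}).
\]
We will check in Section \ref{domains.sec} that the following definition makes sense.

\begin{definition}\label{main.def}
Let $r_s(\theta)$ be the unique $r\in(0,1)$ with $|f_s(re^{i\theta})|=1$, or $1$ if there is no such $r$. Define
\begin{align*}
\Sigma_s&=\{re^{i\theta}\mid r_s(\theta)<r<1/r_s(\theta)\},\\
\Sigma_{s,\tau}&=\text{interior of }\ \mathbb{C}\setminus f_{s-\tau}(\mathbb{C}\setminus\overline{\Sigma}_s).
\end{align*}
With $k(\theta)=\frac12\Im J(r_s(\theta)e^{i\theta})$, define
\[
\phi^s(\theta)=\theta+sk(\theta),\qquad\delta^{s,\tau}(\theta)=\theta+\Big(s-\frac{|\tau|^2}{\tau_1}\Big)k(\theta).
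\]
Finally, for $re^{i\theta}\in\overline{\Sigma}_s$, define
\begin{equation}
\Phi_{s,\tau}(re^{i\theta})=\Big(\frac{r}{r_s(\theta)}\Big)^{\tau/s}f_{s-\tau}(r_s(\theta)e^{i\theta}). \label{PhiDef}
\end{equation}
\end{definition}

These are the objects used in \cite{HH}; see also Remark \ref{chi.rem}. Note that $\phi^s(\theta)$ is an argument of $f_s(r_s(\theta)e^{i\theta})$.

\begin{theorem}\label{domain.thm}
\leavevmode
\begin{enumerate}
\item The functions $\phi^s$ and $\delta^{s,\tau}$ are increasing homeomorphisms of $\mathbb{R}$ commuting with translation by $2\pi$. Where $r_s<1$, they are real analytic with positive derivative.
\item The map $\Phi_{s,\tau}$ is a homeomorphism of $\overline{\Sigma}_s$ onto $\overline{\Sigma}_{s,\tau}$ and a diffeomorphism of $\Sigma_s$ onto $\Sigma_{s,\tau}$. It agrees with $f_{s-\tau}$ on $\partial\Sigma_s$, and it takes the radial segment at angle $\theta$ to a segment of the spiral $\delta=\delta^{s,\tau}(\theta)$.
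\end{enumerate}
\end{theorem}

\begin{theorem}\label{brown.thm}
We have $\mu_{s,\tau}(\Sigma_{s,\tau})=1$, and (\ref{main}) holds on $\Sigma_{s,\tau}$ with
\[
\phi^{s,\tau}=\phi^s\circ(\delta^{s,\tau})^{-1}.
\]
\end{theorem}

\begin{theorem}\label{push.thm}
We have $(\Phi_{s,\tau})_*\mu_{s,s}=\mu_{s,\tau}$. As $\tau\to0$, the map $\Phi_{s,\tau}$ tends to $\Phi_s(re^{i\theta})=e^{i\phi^s(\theta)}$, and $(\Phi_s)_*\mu_{s,s}=\mu_s$.
\end{theorem}

\section{The domains $\Sigma_s$ and $\Sigma_{s,\tau}$}\label{domains.sec}

\subsection{The domain $\Sigma_s$}

We write nonzero complex numbers as $e^{i\omega}$ with $\omega=\theta+iy$. Let $\nu$ be the $2\pi$-periodic measure on $\mathbb{R}$ whose restriction to $[-\pi,\pi)$ is carried to $\mu_0$ by $x\mapsto e^{ix}$. Put
\[
I(\omega)=\int_{\mathbb{R}}\frac{d\nu(x)}{|\omega-x|^2}\in(0,\infty].
\]
Whenever $I(\omega)$ is finite, we may define
\[
G(\omega)=\frac{J(e^{i\omega})}{2i}=\frac12\int_{S^1}\cot\frac{\omega-x}{2}\,d\mu_0(e^{ix})=\int_{\mathbb{R}}\frac{d\nu(x)}{\omega-x}.
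\]
The last equality is the partial fraction expansion of the cotangent. Integrals over $\mathbb{R}$ are understood as limits of integrals over $[-(2n+1)\pi,(2n+1)\pi)$. We have
\begin{equation}
f_\beta(e^{i\omega})=e^{i(\omega+\beta G(\omega))},\qquad\Im(\omega+sG(\omega))=y\,(1-sI(\omega)). \label{fLog}
\end{equation}

The function $I(\theta+iy)$ is even in $y$. For $y>0$, it is finite and real analytic, has negative $y$-derivative, and decreases from $I(\theta)$ to $0$. Define
\[
h(\theta)=\inf\{y>0\mid I(\theta+iy)<1/s\}.
\]
Then
\begin{equation}
\begin{aligned}
I(\theta+iy)&<1/s\quad\text{for }|y|>h(\theta),\\
I(\theta+ih(\theta))&\leq1/s\quad\text{with equality if }h(\theta)>0.
\end{aligned} \label{hProps}
\end{equation}
For each $y>0$, the sets $\{h<y\}$ and $\{h>y\}$ are the open sets where $I(\cdot+iy)$ is, respectively, less than and greater than $1/s$. Thus $h$ is continuous. Where $h$ is positive, it is real analytic by the implicit function theorem.

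By (\ref{fLog}), $r_s$ is well defined and equals $e^{-h}$. Hence $\Sigma_s=e^{i\Omega}$, where
\[
\Omega=\{\theta+iy\mid|y|<h(\theta)\}.
\]
We call the sets $\{\theta+iy\mid|y|\leq h(\theta)\}$, for fixed $\theta$, the \emph{fibers}. A fiber may be a single point. The union of the fibers is a closed set with interior $\Omega$, so $\Omega$ is the interior of $\overline{\Omega}$.

\subsection{A Lipschitz estimate}

At the two ends of a fiber, we have $G(\theta\pm ih(\theta))=k(\theta)\mp ih(\theta)/s$. We interpolate linearly between these values and define
\begin{equation}
K(\theta+iy)=
\begin{cases}
G(\theta+iy), & |y|\geq h(\theta),\\
k(\theta)-iy/s, & |y|\leq h(\theta).
\end{cases} \label{Kdef}
\end{equation}
Then $K$ is $2\pi$-periodic and $K(\bar\omega)=\overline{K(\omega)}$.

\begin{lemma}\label{lip.lem}
For distinct $\omega,\omega'\in\mathbb{C}$, we have
\[
|K(\omega)-K(\omega')|\leq|\omega-\omega'|/s,
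\]
and the inequality is strict unless $\omega$ and $\omega'$ lie in the same fiber.
\end{lemma}

\begin{proof}
For $\omega=\theta+iy$, let $\hat y=\max(|y|,h(\theta))$ and put
\[
\hat\omega=\theta+i\hat y,\qquad\eta=\sqrt{\hat y^2-y^2},\qquad Q=(\theta,y,\eta)\in\mathbb{R}^3.
\]
Identify $x\in\mathbb{R}$ with $(x,0,0)$, so that $|Q-x|=|\hat\omega-x|$. If $\eta>0$, then $I(\hat\omega)=1/s$. In all cases, therefore,
\[
\int\frac{Q-x}{|Q-x|^2}\,d\nu(x)=\big(\Re G(\hat\omega),\,yI(\hat\omega),\,\eta I(\hat\omega)\big)=\big(\Re K(\omega),\,-\Im K(\omega),\,\eta/s\big).
\]
Subtract the same formula for $\omega'$, and use the identity
\[
\bigg|\frac{A}{|A|^2}-\frac{B}{|B|^2}\bigg|=\frac{|A-B|}{|A|\,|B|}
\]
for nonzero vectors $A$ and $B$. We obtain
\[
|K(\omega)-K(\omega')|^2+\frac{(\eta-\eta')^2}{s^2}\leq C^2\big(|\omega-\omega'|^2+(\eta-\eta')^2\big),
\]
where
\[
C=\int\frac{d\nu(x)}{|\hat\omega-x|\,|\hat\omega'-x|}\leq\frac{I(\hat\omega)+I(\hat\omega')}{2}\leq\frac1s.
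\]
It follows that $|K(\omega)-K(\omega')|\leq C|\omega-\omega'|$.

If $C=1/s$, then $|\hat\omega-x|=|\hat\omega'-x|$ for $\nu$-almost every $x$. Since $\nu$ is periodic, this holds for at least two values of $x$, so $\hat\omega=\hat\omega'$. We must also have $I(\hat\omega)=1/s$, so $\hat y=h(\theta)$ by (\ref{hProps}). Thus $\omega$ and $\omega'$ lie in the same fiber.
\end{proof}

In particular, $K$ is continuous. It is also bounded, because it is periodic and tends uniformly to $\mp i/2$ as $y\to\pm\infty$.

\subsection{The domain $\Sigma_{s,\tau}$}

Allowing also $\tau=0$, define
\[
\Lambda_\tau(\omega)=\omega+(s-\tau)K(\omega)=\Lambda_0(\omega)-\tau K(\omega).
\]
By (\ref{Kdef}), $\Lambda_0$ has the constant value $\phi^s(\theta)$ on the fiber over $\theta$. On that fiber, then,
\begin{equation}
\Lambda_\tau(\omega)=\phi^s(\theta)-\tau K(\omega)=\phi^s(\theta)-\tau k(\theta)+i\tau y/s. \label{onFiber}
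\end{equation}

\begin{lemma}\label{homeo.lem}
For $\tau\neq0$, the map $\Lambda_\tau$ is a homeomorphism of $\mathbb{C}$. The map $\Lambda_0$ takes equal values at two points only if they are equal or lie in the same fiber.
\end{lemma}

\begin{proof}
If $\Lambda_\tau(\omega)=\Lambda_\tau(\omega')$ with $\omega\neq\omega'$, then
\[
|\omega-\omega'|=|s-\tau|\,|K(\omega)-K(\omega')|\leq s|K(\omega)-K(\omega')|.
\]
By Lemma \ref{lip.lem}, the two points lie in the same fiber, and (\ref{onFiber}) then forces $\tau=0$. For any $z$, the continuous map $\omega\mapsto z-(s-\tau)K(\omega)$ has bounded range, so it has a fixed point by Brouwer's theorem. Thus $\Lambda_\tau$ is surjective. It is proper because $K$ is bounded, and a proper continuous bijection of $\mathbb{C}$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain.thm}]
By (\ref{tauIneq}), both functions in Point 1 have the form $\theta+\gamma k(\theta)$ with $|\gamma|\leq s$. The periodic function $k$ is the restriction of $K$ to $\mathbb{R}$, so Lemma \ref{lip.lem} gives $|k(\theta)-k(\theta')|<|\theta-\theta'|/s$ for $\theta\neq\theta'$. This proves the first claim.

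Where $h>0$, the function $k$ is real analytic. At $\omega=\theta+ih(\theta)$, we have
\[
|G'(\omega)|=\bigg|\int\frac{d\nu(x)}{(\omega-x)^2}\bigg|<I(\omega)=\frac1s,
\]
since the integrand has different arguments at different values of $x$. Differentiating $G(\theta+ih)=k-ih/s$ gives $|k'-ih'/s|<|1+ih'|/s$. Hence $|k'|<1/s$, which completes Point 1.

For Point 2, note that $\Lambda_\tau$ commutes with translation by $2\pi$. Thus $e^{i\omega}\mapsto e^{i\Lambda_\tau(\omega)}$ is a homeomorphism of $\mathbb{C}\setminus\{0\}$. By (\ref{fLog}), it equals $f_{s-\tau}$ outside $\Sigma_s$. By (\ref{onFiber}), it equals $\Phi_{s,\tau}$ on $\overline{\Sigma}_s$. Since $f_{s-\tau}(0)=0$, the complement of $f_{s-\tau}(\mathbb{C}\setminus\overline{\Sigma}_s)$ is $e^{i\Lambda_\tau(\overline{\Omega})}$. Taking interiors gives
\[
\Sigma_{s,\tau}=e^{i\Lambda_\tau(\Omega)},\qquad\overline{\Sigma}_{s,\tau}=e^{i\Lambda_\tau(\overline{\Omega})}.
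\]
The coordinate (\ref{delta}) of the point $e^{iz}$ is
\begin{equation}
\delta(z)=\frac{\bar\tau z+\tau\bar z}{2\tau_1}. \label{deltaZ}
\end{equation}
From (\ref{onFiber}), we read off that $\delta(\Lambda_\tau(\omega))=\delta^{s,\tau}(\theta)$ on the fiber over $\theta$. We also find that the Jacobian determinant of $\Lambda_\tau$ on $\Omega$ is
\begin{equation}
\Im\Big(\overline{\partial_\theta\Lambda_\tau}\;\partial_y\Lambda_\tau\Big)=\frac1s\Big(\tau_1\frac{d\phi^s}{d\theta}-|\tau|^2\frac{dk}{d\theta}\Big)=\frac{\tau_1}{s}\frac{d\delta^{s,\tau}}{d\theta}, \label{jac}
\end{equation}
which is positive.
\end{proof}

\section{The PDE for the interpolated potential}

\subsection{The main result}

Let $\tilde w$ be $\sqrt s$ times a semicircular Brownian motion, freely independent of $u$ and $w$. Let $V$ be the free unitary Brownian motion with increments on the \emph{left}:
\begin{equation}
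dV(t)=\Big(i\,d\tilde w(t)-\frac s2\,dt\Big)V(t),\qquad V(0)=1. \label{VSDE}
\end{equation}
For $0\leq r\leq1$, the element $ub(r)V(1-r)$ interpolates between the unitary $uV(1)$ and $ub_{s,\tau}$. Fix $\varepsilon>0$ and define, for $a\in\mathcal{A}$,
\[
F(a)=\tr\log\big((a-1)^*(a-1)+\varepsilon^2\big).
\]
For $z\in\mathbb{C}$, set
\begin{equation}
U(r,z)=F\big(e^{-iz}ub(r)V(1-r)\big)-\Im z,\qquad p=\frac{\partial U}{\partial z}, \label{Udef}
\end{equation}
where $\partial/\partial z$ is the usual complex partial derivative. We write $U_\varepsilon$ and $p_\varepsilon$ when $\varepsilon$ varies. At $r=1$, we have
\begin{equation}
U_\varepsilon(1,z)=S(e^{iz},\varepsilon|e^{iz}|)+\Im z. \label{UandS}
\end{equation}

\begin{theorem}\label{pde.thm}
For each $\varepsilon>0$, the function $p$ is bounded and $C^1$ on $[0,1]\times\mathbb{C}$, and
\begin{equation}
\frac{\partial U}{\partial r}=\Re\Big[\tau\Big(p^2+\frac14\Big)\Big]. \label{pde}
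\end{equation}
\end{theorem}

\subsection{It\^o rules}\label{ito.sec}

We use the free stochastic product rule
\[
d(M_1M_2)=dM_1\,M_2+M_1\,dM_2+dM_1\,dM_2;
\]
see \cite{BS} and \cite[Theorem 3.2.5]{Nik}. For adapted $Z$, the differentials obey $\tr[Z\,dw]=0$ and
\begin{equation}
dw\,Z\,dw=(s-\tau)\tr[Z]\,dr,\qquad dw\,Z\,dw^*=dw^*Z\,dw=s\tr[Z]\,dr, \label{ito}
\end{equation}
together with the adjoints of these rules. Products of $dr$ with another differential vanish. The rules for $\tilde w$ are the case $\tau=0$.

If $M$ is a self-adjoint It\^o process with $\varepsilon^2\leq M\leq C$ and $R=M^{-1}$, then
\begin{equation}
d\tr\log M=\tr[R\,dM]-\tfrac12\tr[R\,dM\,R\,dM]. \label{itoLog}
\end{equation}
(Compare \cite[Example 3.5.5]{Nik}.) Indeed, with $L=1-M/C$, the product rule gives
\[
\tfrac1n\,d\tr[L^n]=\tr[L^{n-1}dL]+\tfrac12\sum_{j+l=n-2}\tr[L^j\,dL\,L^l\,dL].
\]
Since $\|L\|\leq1-\varepsilon^2/C$, we may sum the series $\log M=\log C-\sum_nL^n/n$ term by term to obtain (\ref{itoLog}).

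\subsection{Derivation of the PDE}

\begin{proof}[Proof of Theorem \ref{pde.thm}]
Let $r$ and $t$ be independent variables, and write
\[
A=e^{-iz}ub(r),\qquad B=V(t),\qquad a=AB.
\]
Put
\[
M=(a-1)^*(a-1)+\varepsilon^2,\qquad R=M^{-1},\qquad N=R(a-1)^*,\qquad q=\tr[Na].
\]
For fixed $t$, we may adjoin $u$ and $V(t)$ to the filtration of $w$, since they are freely independent of $w$. Likewise, for fixed $r$, we may adjoin $u$ and $b(r)$ to the filtration of $\tilde w$. Thus $a$ is an It\^o process in each variable separately, with differentials
\[
A\Big(i\,dw-\frac{s-\tau}{2}\,dr\Big)B\qquad\text{and}\qquad A\Big(i\,d\tilde w-\frac s2\,dt\Big)B.
\]
In either variable, $dM=(a-1)^*da+da^*(a-1)+da^*da$, so (\ref{itoLog}) gives
\[
dF(a)=\Re\big(2\tr[N\,da]-\tr[N\,da\,N\,da]\big)+\tr[R\,da^*da]-\tr[N\,da\,R\,da^*(a-1)].
\]
In the variable $r$, the rules (\ref{ito}) give
\begin{align*}
2\tr[N\,da]&=-(s-\tau)q\,dr,\\
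\tr[N\,da\,N\,da]&=-(s-\tau)\tr[BNA]\tr[NAB]\,dr=-(s-\tau)q^2\,dr.
\end{align*}
The two remaining terms in $dF(a)$ add up to $sE\,dr$, where
\[
E=\tr[BRB^*]\,\tr\big[(1-(a-1)N)AA^*\big].
\]
In the variable $t$, the computation is identical except that $\tau$ is replaced by $0$. Therefore
\[
\frac{\partial F(a)}{\partial r}=\Re[(s-\tau)(q^2-q)]+sE,\qquad\frac{\partial F(a)}{\partial t}=\Re[s(q^2-q)]+sE.
\]
Both expressions are jointly continuous in $(r,t)$, so the chain rule applies along $t=1-r$. The terms involving $s$ cancel, leaving
\[
\frac{\partial U}{\partial r}=\Re[\tau(q-q^2)].
\]
Since $\partial a/\partial z=-ia$ and $\partial a^*/\partial z=0$, we have $p=-i(q-\frac12)$. Hence $q-q^2=p^2+\frac14$, which proves (\ref{pde}).

The function $p$ is bounded because $\|N(a-1)\|\leq1$ and $\|N\|\leq1/(2\varepsilon)$. Finally, $F$ is smooth on the Banach space $\mathcal{A}$, so all derivatives of $U$ in $z$ and $\bar z$ are jointly continuous in $(r,z)$. Integrating (\ref{pde}) in $r$ and differentiating under the integral shows that $p$ is $C^1$.
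\end{proof}

\subsection{The characteristic curves}

\begin{corollary}\label{sub.cor}
For all $\varepsilon>0$ and $z\in\mathbb{C}$, we have
\[
p_\varepsilon(1,z)=p_\varepsilon\big(0,\,z+\tau p_\varepsilon(1,z)\big).
\]
\end{corollary}

\begin{proof}
Since $U$ is real, $\partial\bar p/\partial z=\partial p/\partial\bar z$. Applying $\partial/\partial z$ to (\ref{pde}) thus gives the Burgers equation
\[
\frac{\partial p}{\partial r}=\tau p\,\frac{\partial p}{\partial z}+\overline{\tau p}\,\frac{\partial p}{\partial\bar z}.
\]
This says that $p$ is constant along solutions of $dz/dr=-\tau p(r,z(r))$. Because $p$ is bounded and $C^1$, the solution with $z(1)=z$ exists on all of $[0,1]$. Its velocity is constant, so $z(0)=z+\tau p(1,z)$.
\end{proof}

\section{The initial condition}

\subsection{The law of $uu_s$}

For $\Im\zeta>0$, define
\[
G_t(\zeta)=\frac12\int_{S^1}\cot\frac{\zeta-x}{2}\,d\mu_t(e^{ix}),
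\]
so that $G_0=G$. Let $D=\{\theta+iy\mid y\geq h(\theta)\}$. The next result is due to Biane \cite{BianeJFA} for $u=1$ and to Zhong \cite{Zhong1} in general. We include a proof.

\begin{proposition}\label{unitary.prop}
The law of $uV(1)$ is $\mu_s$. The map $\Lambda_0$ is a homeomorphism of $D$ onto the closed upper half-plane, and $G_s$ extends continuously to that half-plane, with
\begin{equation}
G_s(\Lambda_0(\omega))=K(\omega),\qquad\omega\in D. \label{GsK}
\end{equation}
Furthermore,
\begin{equation}
d\mu_s(e^{i\phi})=\frac{h(\theta)}{\pi s}\,d\phi,\qquad\text{where }\phi=\phi^s(\theta). \label{musDensity}
\end{equation}
\end{proposition}

\begin{proof}
By the It\^o rules, the moments $m_n(t)=\int\xi^{-n}\,d\mu_t(\xi)$ satisfy
\[
m_n'=-\frac n2m_n-\frac n2\sum_{j=1}^{n-1}m_jm_{n-j},\qquad n\geq1.
\]
The moments of $uV(t/s)$ satisfy the same triangular system with the same initial values, which proves the first claim. Since $G_t(\zeta)=-i(\frac12+\sum_{n\geq1}m_n(t)e^{in\zeta})$, the system says that
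\[
\partial_tG_t+G_t\,\partial_\zeta G_t=0.
\]
Fix $\zeta$ with $\Im\zeta>0$, and solve $d\zeta/dt=G_t(\zeta(t))$ backward from $\zeta(s)=\zeta$. As $\Im G_t<0$, the solution stays in the region $\Im\zeta(t)\geq\Im\zeta$, where $G_t$ is bounded. It therefore reaches a point $\omega=\zeta(0)$ with $\Im\omega>0$. Since $G_t$ is constant along the solution,
\[
G_s(\zeta)=G(\omega),\qquad\zeta=\omega+sG(\omega).
\]
By (\ref{fLog}), $I(\omega)<1/s$. Thus $\omega\in D$, $\zeta=\Lambda_0(\omega)$, and (\ref{GsK}) holds at $\omega$.

By (\ref{fLog}) and (\ref{hProps}), $\Lambda_0$ maps $D$ into the closed upper half-plane, and $\Lambda_0(\omega)$ is real exactly when $y=h(\theta)$. The restriction of $\Lambda_0$ to $D$ is continuous and proper. It is injective by Lemma \ref{homeo.lem}, since $D$ meets each fiber once. Its image is closed and contains the open half-plane, so it is a homeomorphism onto the closed half-plane. Formula (\ref{GsK}) now provides the continuous extension of $G_s$.

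Finally, $-2\Im G_s(\zeta)$ is the Poisson integral of $\mu_s$ at $e^{i\zeta}$. By (\ref{GsK}), its boundary value at $\phi^s(\theta)$ is $2h(\theta)/s$. This gives (\ref{musDensity}).
\end{proof}

\begin{remark}\label{chi.rem}
In \cite{HH}, $\Sigma_s$ is first introduced as the interior of the complement of $\chi_s(\mathbb{C}\setminus\operatorname{supp}\mu_s)$. Here $\chi_s$ is the right inverse of $f_s$ on the disk, extended by reflection and continuity. In logarithmic coordinates, $\chi_s$ is the inverse of $\Lambda_0|_D$, and by (\ref{musDensity}) the support of $\mu_s$ corresponds to the closure of $\{h>0\}$. The image of $\chi_s$ is therefore $\mathbb{C}\setminus\overline{\Sigma}_s$, so that definition agrees with ours.
\end{remark}

\subsection{The initial momentum}

For $\beta\in\mathbb{R}$, define $\ell=\ell_\varepsilon(\beta)>0$ by
\begin{equation}
2\cosh\ell=2\cosh\beta+\varepsilon^2e^{-\beta}. \label{ell}
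\end{equation}
Differentiating, we find that
\begin{equation}
\ell_\varepsilon'(\beta)=\frac{2\sinh\beta-\varepsilon^2e^{-\beta}}{\sqrt{(2\sinh\beta-\varepsilon^2e^{-\beta})^2+4\varepsilon^2}}\in(-1,1). \label{ellPrime}
\end{equation}

\begin{lemma}\label{initial.lem}
For real $\alpha$ and $\beta$, we have
\[
p_\varepsilon(0,\alpha+i\beta)=\Re G_s(\alpha+i\ell)+i\,\ell_\varepsilon'(\beta)\Im G_s(\alpha+i\ell).
\]
In particular, $|p_\varepsilon(0,\cdot)|\leq\sup|K|$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Since $uV(1)$ is unitary with law $\mu_s$,
\begin{align*}
U(0,\alpha+i\beta)&=\int\log\big(e^{2\beta}-2e^\beta\cos(\alpha-x)+1+\varepsilon^2\big)\,d\mu_s(e^{ix})-\beta\\
&=\int\log\big(2\cosh\ell-2\cos(\alpha-x)\big)\,d\mu_s(e^{ix})=P(\alpha+i\ell),
\end{align*}
where
\[
P(\zeta)=\int\log\Big|2\sin\frac{\zeta-x}{2}\Big|^2\,d\mu_s(e^{ix}).
\]
The function $P$ is real and $\partial P/\partial\zeta=G_s$, so the formula follows from the chain rule. The bound follows from (\ref{GsK}) and (\ref{ellPrime}).
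\end{proof}

\section{The Brown measure}

\subsection{Letting $\varepsilon$ tend to zero}

We can now find the limit of the gradient at every point of the plane at once.

\begin{proposition}\label{limit.prop}
For every $z\in\mathbb{C}$, we have $|p_\varepsilon(1,z)|\leq\sup|K|$ and
\[
\lim_{\varepsilon\to0^+}p_\varepsilon(1,z)=K(\Lambda_\tau^{-1}(z)).
\]
\end{proposition}

\begin{proof}
The bound follows from Corollary \ref{sub.cor} and Lemma \ref{initial.lem}. It therefore suffices to identify the limit $p_*$ of $p_\varepsilon(1,z)$ along any sequence $\varepsilon\to0$ for which a limit exists. Write
\[
z+\tau p_\varepsilon(1,z)=\alpha_\varepsilon+i\beta_\varepsilon,\qquad z+\tau p_*=\alpha+i\beta.
\]
After passing to a subsequence, $\ell_\varepsilon'(\beta_\varepsilon)$ converges to some $\kappa\in[-1,1]$. By (\ref{ell}), $\ell_\varepsilon(\beta_\varepsilon)\to|\beta|$. By (\ref{ellPrime}), $\kappa$ is the sign of $\beta$ if $\beta\neq0$.

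Let $\hat\omega=\theta+iy$ be the point of $D$ with $\Lambda_0(\hat\omega)=\alpha+i|\beta|$. Passing to the limit in Corollary \ref{sub.cor}, using Lemma \ref{initial.lem} and Proposition \ref{unitary.prop}, we get
\[
p_*=\Re K(\hat\omega)+i\kappa\Im K(\hat\omega).
\]
We claim that $\omega=\theta+i\kappa y$ satisfies
\[
K(\omega)=p_*,\qquad\Lambda_0(\omega)=\alpha+i\beta.
\]
If $\beta\neq0$, then $\kappa=\pm1$, and the claim holds because $K$ and $\Lambda_0$ commute with complex conjugation. If $\beta=0$, then $y=h(\theta)$, so $\omega$ and $\hat\omega$ lie in the same fiber. The claim then holds because, on that fiber, $K$ is given by the second line of (\ref{Kdef}) and $\Lambda_0$ is constant.

In both cases, $\Lambda_\tau(\omega)=\Lambda_0(\omega)-\tau K(\omega)=z$. By Lemma \ref{homeo.lem}, we conclude that $p_*=K(\Lambda_\tau^{-1}(z))$.
\end{proof}

\subsection{Computation of the Brown measure}

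\begin{proof}[Proof of Theorem \ref{brown.thm}]
By (\ref{UandS}), $U_\varepsilon(1,z)$ decreases to the locally integrable function $S_0(e^{iz})+\Im z$, and so converges to it in $L^1_{\mathrm{loc}}$. Proposition \ref{limit.prop} and dominated convergence give
\[
\frac{\partial}{\partial z}\big(S_0(e^{iz})+\Im z\big)=K\circ\Lambda_\tau^{-1}
\]
in the sense of distributions. The Laplacian of a subharmonic function, viewed as a measure, is conformally invariant. In the local coordinate $z$, where $\lambda=e^{iz}$, the Brown measure is therefore
\[
\frac1\pi\frac{\partial}{\partial\bar z}\big(K\circ\Lambda_\tau^{-1}\big).
\]
On the open set $\Lambda_\tau(\Omega)$, formula (\ref{onFiber}) gives
\[
K(\Lambda_\tau^{-1}(z))=\frac{\phi^{s,\tau}(\delta(z))-z}{\tau},
\]
which is a smooth function by Theorem \ref{domain.thm}. By (\ref{deltaZ}), $\partial\delta/\partial\bar z=\tau/(2\tau_1)$. Thus the Brown measure on this set is
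\begin{equation}
\frac{1}{2\pi\tau_1}\frac{d\phi^{s,\tau}}{d\delta}\,d^2z. \label{logDensity}
\end{equation}
Since $d^2z=d^2\lambda/|\lambda|^2$, this is (\ref{main}).

It remains to compute the mass. By (\ref{jac}), the substitution $z=\Lambda_\tau(\theta+iy)$ turns (\ref{logDensity}) into the measure
\begin{equation}
\frac{1}{2\pi s}\frac{d\phi^s}{d\theta}\,d\theta\,dy\qquad\text{on }\Omega. \label{pullback}
\end{equation}
Integrating over $|y|<h(\theta)$ gives
\begin{equation}
\frac{h(\theta)}{\pi s}\frac{d\phi^s}{d\theta}\,d\theta\qquad\text{on }\{h>0\}. \label{marginal}
\end{equation}
By (\ref{musDensity}), the map $\theta\mapsto e^{i\phi^s(\theta)}$ carries one period of (\ref{marginal}) to the probability measure $\mu_s$. Hence $\mu_{s,\tau}(\Sigma_{s,\tau})=1$. As $\mu_{s,\tau}$ is itself a probability measure, it has no mass anywhere else.
\end{proof}

\section{Relating different values of $\tau$}

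The push-forward property is contained in the computation just made.

\begin{proof}[Proof of Theorem \ref{push.thm}]
We have shown that $\mu_{s,\tau}$ is the image of one period of the measure (\ref{pullback}) under $\omega\mapsto e^{i\Lambda_\tau(\omega)}=\Phi_{s,\tau}(e^{i\omega})$. That measure does not depend on $\tau$, and $\Phi_{s,s}$ is the identity. Thus $(\Phi_{s,\tau})_*\mu_{s,s}=\mu_{s,\tau}$.

By (\ref{onFiber}), $\Phi_{s,\tau}(re^{i\theta})$ tends to $e^{i\phi^s(\theta)}$ as $\tau\to0$. The angular marginal of $\mu_{s,s}$ is (\ref{marginal}), and we have seen that $\theta\mapsto e^{i\phi^s(\theta)}$ carries this marginal to $\mu_s$.
\end{proof}

\end{document}
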